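\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem-main}{Theorem~\ref{main.thm}}
\newtheorem*{theorem-conv}{Theorem~\ref{converse.thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\para}{\par\medskip\refstepcounter{theorem}%
  \noindent{\bf(\thetheorem)}\hspace{1em}\ignorespaces}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
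\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\UP}{UP}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Lop}{_{\Lambda^{\mathrm{op}}}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}

\title{Evans--Griffith's theorem and $n$-cogenerators on a Noetherian algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $C$ be a finite module over a module-finite algebra over a commutative
  Noetherian ring.
  Hashimoto proved that if $C$ is $n$-canonical, then $(n,C)$-torsionfreeness,
  being an $(n,C)$-syzygy, and Serre's condition $(S_n')_C$ are equivalent.
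  We give a necessary and sufficient condition on $C$ for this equivalence to
  hold at every localization, with no hypothesis on the rings.
  For $n\leq 3$, the condition is that $C$ satisfies $(S_n')$ and that, in
  codimension less than $n$, a canonical module is a direct summand of a sum
  of copies of $C$.
  For each $n\geq 4$ there are further examples, even over factorial domains.
  The words `at every localization' can be removed for $n\leq 2$, and whenever
  some $n$-canonical module has the same support as $C$.
  They cannot be removed in general for any $n\geq 3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\para
Let $R$ be a commutative Noetherian ring, $\Lambda$ a module-finite
$R$-algebra, $C$ a finite right $\Lambda$-module, and $n\geq 1$.
This paper is about the equalities
\[
\TF(n,C)=\UP(n,C)=\Syz(n,C)=(S_n')_C. \tag{$\EG_n$}
\]
The four classes consist of the $(n,C)$-torsionfree modules, the modules with
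a universal $(n,C)$-pushforward, the $(n,C)$-syzygies, and the modules $M$
such that $\Supp M\subset\Supp C$ and $\depth M_P\geq\min(n,\height P)$ for
all $P\in\Spec R$; see Section~\ref{prelim.sec}.

Evans and Griffith \cite[(3.8)]{EG} proved $(\EG_n)$ for $C=\Lambda=R$, when
$R$ satisfies $(S_n)$ and is Gorenstein in codimension less than $n$.
Araya and Iima \cite{AI} treated semidualizing modules; see also \cite{DS}.
Hashimoto \cite[Theorem~8.4]{H} proved $(\EG_n)$ for arbitrary $\Lambda$ when
$C$ is {\em $n$-canonical}.
This means that $C$ satisfies $(S_n')$, and that the completion
$\widehat{C_P}$ is isomorphic to the canonical module
$K_{\widehat{\Lambda_P}}$ as a right module for each $P\in\Supp C$ of height
less than $n$.
Our purpose is to find the exact hypothesis for this theorem.

\para
Converses are known in some special cases.
For $C=\Lambda=R$, the hypothesis of Evans and Griffith is necessary, by Goto
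and Takahashi \cite{GT} in the local case and by Matsui, Takahashi and
Tsuchiya \cite{MTT} in general.
Araya and Iima \cite[(4.1)]{AI} proved a converse for a semidualizing module
over a Cohen--Macaulay ring with a canonical module.
The commutative case with $n=2$ is related to Koll\'ar's study \cite{Kollar}
of dualizing sheaves for torsion-free $S_2$ sheaves.
For Noetherian algebras and $C=\Lambda$, Otake \cite{Otake} has recently given
grade conditions under which an individual module satisfying Serre's condition
is $n$-torsionfree.
Here both $\Lambda$ and $C$ are arbitrary.

\para
We call $C$ an {\em $n$-cogenerator} if it satisfies $(S_n')$ and, for each
$P$ of height less than $n$, any maximal Cohen--Macaulay $\Lambda_P$-module
supported in $\Supp C_P$ can be embedded in an object of $\add C_P$ with a
maximal Cohen--Macaulay cokernel.
The first main theorem reads as follows.

\begin{theorem-main}
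  For any $n\geq 1$ and any $C\in\md\Lambda$, the following are equivalent.
  \begin{enumerate}
  \item[\bf 1] $C$ is an $n$-cogenerator.
  \item[\bf 2] The conditions $(\EG_1),\ldots,(\EG_n)$ and the equalities
    \[
    \TF(n+1,C)=\UP(n+1,C)=\Syz(n+1,C)
    \]
    hold, and they remain true after any localization of $R$.
  \item[\bf 3] $\Syz(n,C_P)=(S_n')_{C_P}$ in $\md\Lambda_P$ for each
    $P\in\Spec R$.
  \end{enumerate}
\end{theorem-main}

So among the hypotheses which are stable under localization, as Hashimoto's
is, being an $n$-cogenerator is the weakest one that implies $(\EG_n)$.

\para
Most of the paper compares this condition with the canonical module.
For $C\in(S_1')$, let $\bL$ be the image of
$\Lambda\to\prod_{P\in\Ass C}\Lambda_P$.
Every module in $(S_1')_C$ is a $\bL$-module.
We call $C$ {\em $n$-supercanonical} if $C\in(S_n')$ and
\[
K_{\widehat{\bL_P}}\in\add\widehat{C_P}
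\qquad\text{for each $P\in\Supp C$ with $\height P<n$}.
\]
Then we have
\begin{equation}\label{chain.eq}
\text{$n$-canonical}\Rightarrow\text{$n$-supercanonical}\Rightarrow
\text{$n$-cogenerator}\Rightarrow(\EG_n).
\end{equation}
It is natural to expect that $(\EG_n)$ holds only for $n$-supercanonical
modules.
The second main theorem confirms this in the following cases.

\begin{theorem-conv}
  Let $n\geq 1$ and $C\in\md\Lambda$.
  \begin{enumerate}
  \item[\bf 1] If $\Syz(n,C)=(S_n')_C$, then $C$ is $n$-supercanonical,
    provided that one of the following holds.
    \begin{enumerate}
    \item[\bf a] $n\leq 2$.
    \item[\bf b] $\bL\in(S_n')$.
    \item[\bf c] Some $n$-supercanonical module has the same support as $C$.
    \end{enumerate}
  \item[\bf 2] If $C$ is an $n$-cogenerator, then $C$ is $n$-supercanonical,
    provided that $n\leq 3$, or that $\bL_P$ is maximal Cohen--Macaulay
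    whenever $\height P<n$.
  \end{enumerate}
\end{theorem-conv}

By {\bf 1c}, whenever Hashimoto's theorem applies to one module, we obtain all
the modules with the same support that satisfy $(\EG_n)$.
Neither excellence nor a dualizing complex is assumed.

\para
Both bounds on $n$ are optimal.
Let a nontrivial finite $p$-group $G$ act linearly on a polynomial ring $S$ of
characteristic $p$, and assume that the fixed space of each $\sigma\neq 1$ has
codimension at least three.
Then $S^G$ has no nonzero $3$-canonical module.
Nevertheless, the $S^G$-module $S$ satisfies $(\EG_n)$ for every $n$
(Theorem~\ref{modular.thm}).
This gives $n$-cogenerators which are not $n$-supercanonical, for each
$n\geq 4$.
For each $n\geq 3$, we also construct two pairs $(\Lambda,C)$, with $C$
maximal Cohen--Macaulay, which are isomorphic at all the primes of height less
than $n$, and only one of which satisfies $(\EG_n)$
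(Theorem~\ref{nonlocal.thm}).
Thus the second arrow of (\ref{chain.eq}) is reversible in general exactly
when $n\leq 3$, and the third exactly when $n\leq 2$.
Two questions on the case $\Lambda=R$ which we do not settle are stated in
(\ref{open.par}).

\para
Section~\ref{prelim.sec} fixes the notation.
Section~\ref{cogenerator.sec} introduces $n$-cogenerators, and
Section~\ref{EG.sec} proves Theorem~\ref{main.thm}.
Section~\ref{converse.sec} proves Theorem~\ref{converse.thm}.
It also contains a version of the converse in which heights are replaced by
depths (Theorem~\ref{depth.thm}), and an existence result for
$n$-supercanonical modules (Proposition~\ref{existence.prop}).
The examples are in Section~\ref{examples.sec}.

\section{Preliminaries}\label{prelim.sec}

\para
We keep $R$ and $\Lambda$ as in the introduction.
The category of finite right $\Lambda$-modules is $\md\Lambda$, and $\add C$
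consists of the direct summands of finite direct sums of copies of $C$.
Supports, associated primes, dimensions and depths are taken over $R$.
We identify $D^b(\md\Lambda)$ with the derived category of complexes of right
$\Lambda$-modules with bounded and finite cohomology.

For a bounded below complex $X$ and $P\in\Spec R$, we set
\[
H^i_P(X):=H^i_{PR_P}(X_P),\qquad \depth X_P:=\inf\{i\mid H^i_P(X)\neq 0\}.
\]
In particular, $\depth 0=\infty$.
If $H^i(X)$ is the lowest nonzero cohomology and $P\in\Ass H^i(X)$, then
$\depth X_P=i$.
For $B\in\md R$, the derived local cohomology functor commutes with
$\RHom_R(B,?)$ on bounded below complexes, and hence
\begin{equation}\label{RHom.eq}
\depth\RHom_R(B,X)_P\geq\depth X_P.
\end{equation}
When $R$ is local, a finite module $M$ is {\em maximal Cohen--Macaulay} (MCM)
if $\depth M\geq\dim R$.
We allow $M=0$.
This property is stable under localization at primes.

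\para\label{classes.par}
Let $C\in\md\Lambda$ and $n\geq 1$.
We follow the notation of \cite{H}.
Put $\Gamma=\End\Lop C$, $(?)^\dagger=\Hom\Lop(?,C)$ and
$(?)^\ddagger=\Hom_\Gamma(?,C)$.
A module $M\in\md\Lambda$ lies in $\Syz(n,C)$ if there is an exact sequence
\[
0\to M\to C^0\to\cdots\to C^{n-1}\qquad(C^i\in\add C).
\]
It lies in $\UP(n,C)$ if the sequence can be chosen so that
$(C^{n-1})^\dagger\to\cdots\to(C^0)^\dagger\to M^\dagger\to 0$ is exact.
It lies in $\TF(1,C)$ if the evaluation map $M\to M^{\dagger\ddagger}$ is
injective.
For $n\geq 2$, it lies in $\TF(n,C)$ if this map is bijective and
$\Ext^i_\Gamma(M^\dagger,C)=0$ for $1\leq i\leq n-2$.
For $n=0$, all three classes are $\md\Lambda$.
The only result of \cite{H} that we use is \cite[Lemma~4.7]{H}, which is
modelled on \cite[(3.2)]{Takahashi}: for any $C$ and $n$,
\begin{equation}\label{TF=UP.eq}
\TF(n,C)=\UP(n,C).
\end{equation}

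A map $f:M\to C^0$ with $C^0\in\add C$ is a {\em left $\add C$-approximation}
if $f^\dagger$ is surjective.
Such a map exists, since $M^\dagger$ is $R$-finite.
Its localizations and their completions are again approximations.
If $f$ is injective and $\Coker f\in\UP(n-1,C)$, then $M\in\UP(n,C)$.

\para
We write $M\in(S_n')$ if $\depth M_P\geq\min(n,\height P)$ for all $P$.
The class $(S_n')_C$ consists of those $M\in\md\Lambda$ which satisfy $(S_n')$
and $\Supp M\subset\Supp C$.
It is closed under extensions.
We also use the class
\[
(\tilde S_n)_C:=\{M\in\md\Lambda\mid
\depth M_P\geq\min(n,\depth C_P)\text{ for all }P\}.
\]

\begin{lemma}\label{depth.lem}
  We have $\Syz(n,C)\subset(\tilde S_n)_C$ for $n\geq 0$.
  If $n\geq 1$ and $C\in(S_n')$, then $(\tilde S_n)_C=(S_n')_C$.
\end{lemma}

\begin{proof}
  The first assertion is the depth lemma.
  If $n\geq 1$ and $M\in(\tilde S_n)_C$, then $\Ass M\subset\Ass C$, and so
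  $\Supp M\subset\Supp C$.
  For $C\in(S_n')$ and $P\in\Supp C$, we have
  $\min(n,\depth C_P)=\min(n,\height P)$.
  The second assertion follows.
\end{proof}

\para\label{duality.par}
Let $(R,\fm)$ be complete local, and let $(?)^\vee$ be the Matlis dual.
Put $D^i(M):=H^i_\fm(M)^\vee$ for a finite module $M$.
This is a finite module of dimension at most $i$.
The functor $D^t$ is an exact duality on the category of Cohen--Macaulay
modules of dimension $t$, with the zero module included.
These facts follow from \cite[(3.3.10), (3.5.8), (8.1.1)]{BH}, applied to a
regular local ring mapping onto $R$.
By functoriality, $D^i$ interchanges left and right $\Lambda$-modules.
The {\em canonical module} of $\Lambda$ is the bimodule
$K_\Lambda:=D^d(\Lambda)$, where $d=\dim\Lambda$.
As $H^d_\fm$ is right exact on $\md\Lambda$, we have
$H^d_\fm(M)\cong M\otimes_\Lambda H^d_\fm(\Lambda)$, and so
\begin{equation}\label{K.eq}
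D^d(M)\cong\Hom\Lop(M,K_\Lambda)\qquad(M\in\md\Lambda).
\end{equation}

\para\label{bar.par}
Let $C\in\md\Lambda$ satisfy $(S_1')$, so that $\Ass C\subset\Min R$.
The Artinian ring $T:=\prod_{P\in\Ass C}R_P$ is the localization of $R$ at the
complement of $\bigcup_{P\in\Ass C}P$.
Let $\bL$ be the image of $\Lambda\to T\otimes_R\Lambda$.
It depends only on $\Lambda$ and $\Supp C$, its formation commutes with
localization, and $\Ass\bL=\Ass C$.
A module $M\in\md\Lambda$ lies in $(S_1')_C$ if and only if
$\Ass M\subset\Ass C$.
In this case $M\subset T\otimes_RM$, and hence $M$ is a $\bL$-module.
Consequently, for $n\geq 1$, the classes $\add C$, $\Syz(n,C)$ and $(S_n')_C$
are unchanged if we replace $\Lambda$ by $\bL$.
If $\Lambda\in(S_1')_C$, then $\bL=\Lambda$.

\section{$n$-cogenerator}\label{cogenerator.sec}

\begin{definition}
  Let $n\geq 1$, and let $C\in\md\Lambda$ satisfy $(S_n')$.
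  \begin{enumerate}
  \item[\bf 1] $C$ is an {\em $n$-cogenerator} if for each prime $P$ with
    $\height P<n$ and each MCM module $M\in\md\Lambda_P$ with
    $\Supp M\subset\Supp C_P$, there is an exact sequence
    $0\to M\to C^0\to N\to 0$ with $C^0\in\add C_P$ and $N$ MCM.
  \item[\bf 2] $C$ is {\em $n$-supercanonical} if for each $P\in\Supp C$ with
    $\height P<n$, the right module $K_{\widehat{\bL_P}}$ lies in
    $\add\widehat{C_P}$.
  \end{enumerate}
\end{definition}

Both properties are stable under localization, and pass from $n$ to any
smaller positive integer.

\begin{lemma}\label{top.lem}
  Let $(R,\fm)$ be local of dimension $d$, and $f:M\to L$ a map between MCM
  modules.
  Then $H^d_\fm(f)$ is injective if and only if $f$ is injective and
  $\Coker f$ is MCM.
\end{lemma}

\begin{proof}
  The `if' part follows from the long exact sequence of local cohomology.
  For the converse, we may assume that $R$ is complete.
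  Then $D^d(f)$ is a surjection between MCM modules, so its kernel $E$ is MCM.
  Applying $D^d$ again, we get an exact sequence
  $0\to M\xrightarrow fL\to D^d(E)\to 0$.
\end{proof}

\begin{lemma}\label{step.lem}
  Let $(R,\fm)$ be local, and let $C\neq 0$ and $M$ be MCM modules in
  $\md\Lambda$ with $\Supp M\subset\Supp C$.
  Let $f:M\to C^0$ be a left $\add C$-approximation, and let $K$ be the
  canonical module of the completion of $\bL$.
  Then the following are equivalent.
  \begin{enumerate}
  \item[\bf 1] There is an injective map from $M$ to an object of $\add C$
    with an MCM cokernel.
  \item[\bf 2] $f$ is injective and $\Coker f$ is MCM.
  \item[\bf 3] Any map $\hat M\to K$ of right $\hat\Lambda$-modules factors
    through an object of $\add\hat C$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $d=\dim R=\dim C=\dim\bL$.
  By Lemma~\ref{top.lem}, {\bf 2} says that $H^d_\fm(f)$ is injective.
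  A map $g$ as in {\bf 1} factors through $f$, and $H^d_\fm(g)$ is injective.
  This proves {\bf 1$\Rightarrow$2}, and the converse is trivial.

  As $M$ and $C^0$ are $\bL$-modules, (\ref{K.eq}) shows that $H^d_\fm(f)$ is
  injective if and only if any map $\hat M\to K$ factors through $\hat f$.
  This is equivalent to {\bf 3}, since $\hat f$ is a left
  $\add\hat C$-approximation.
\end{proof}

\begin{proposition}\label{implications.prop}
  An $n$-canonical module is $n$-supercanonical, and an $n$-supercanonical
  module is an $n$-cogenerator.
\end{proposition}

\begin{proof}
  Let $C$ be $n$-canonical, and let $P\in\Supp C$ with $\height P<n$.
  Since $C_P$ is nonzero and MCM, both $\Lambda_P$ and $\bL_P$ have dimension
  $\height P$.
  Let $I$ be the kernel of $\Lambda\to\bL$.
  By (\ref{K.eq}), the natural bimodule map
  $K_{\widehat{\bL_P}}\to K_{\widehat{\Lambda_P}}$ is injective with image
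  $\{x\mid xI=0\}$.
  It is bijective, because $K_{\widehat{\Lambda_P}}\cong\widehat{C_P}$ and
  $CI=0$.
  This proves the first assertion.
  The second follows from Lemma~\ref{step.lem}, whose condition {\bf 3} is
  automatic if $K\in\add\hat C$.
\end{proof}

\section{Evans--Griffith's theorem for $n$-cogenerators}\label{EG.sec}

\begin{theorem}[cf.~{\cite[(8.4)]{H}, \cite[(1.3)]{MTT}}]\label{main.thm}
  For any $n\geq 1$ and any $C\in\md\Lambda$, the following are equivalent.
  \begin{enumerate}
  \item[\bf 1] $C$ is an $n$-cogenerator.
  \item[\bf 2] The conditions $(\EG_1),\ldots,(\EG_n)$ and the equalities
    \[
    \TF(n+1,C)=\UP(n+1,C)=\Syz(n+1,C)
    \]
    hold, and they remain true after any localization of $R$.
  \item[\bf 3] $\Syz(n,C_P)=(S_n')_{C_P}$ in $\md\Lambda_P$ for each
    $P\in\Spec R$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  {\bf 1$\Rightarrow$2}.
  As {\bf 1} is stable under localization, it suffices to prove the equalities
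  over $R$.
  By (\ref{TF=UP.eq}) and Lemma~\ref{depth.lem},
  \[
  \TF(r,C)=\UP(r,C)\subset\Syz(r,C)\subset(S_r')_C\qquad(1\leq r\leq n).
  \]
  We show $(S_r')_C\subset\UP(r,C)$ for $0\leq r\leq n$ by induction on $r$.
  The case $r=0$ is trivial.
  Let $r\geq 1$ and $M\in(S_r')_C$.
  Take a left $\add C$-approximation $f:M\to C^0$, and put $N=\Coker f$.
  If $\height P<r$, then $M_P$ and $C_P$ are MCM.
  So $f_P$ is injective and $N_P$ is MCM, by Lemma~\ref{step.lem} if
  $C_P\neq 0$, and trivially otherwise.
  As $\Ass M\subset\Min R$, it follows that $f$ is injective.
  If $\height P\geq r$, then $M_P$ and $C^0_P$ have depth at least $r$, and so
  $\depth N_P\geq r-1$.
  Thus $N\in(S_{r-1}')_C\subset\UP(r-1,C)$, and $M\in\UP(r,C)$.

  It remains to show $\Syz(n+1,C)\subset\UP(n+1,C)$.
  Take an exact sequence $0\to M\xrightarrow gC'\to N\to 0$ with
  $C'\in\add C$ and $N\in\Syz(n,C)=(S_n')_C$.
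  Let $f:M\to C^0$ be a left $\add C$-approximation.
  Then $(f,g):M\to C^0\oplus C'$ is an injective approximation, and its
  cokernel $N'$ fits into an exact sequence $0\to C^0\to N'\to N\to 0$.
  Hence $N'\in(S_n')_C=\UP(n,C)$, and $M\in\UP(n+1,C)$.

  {\bf 2$\Rightarrow$3} is trivial.

  {\bf 3$\Rightarrow$1}.
  As $C_P\in\Syz(n,C_P)$ for each $P$, we have $C\in(S_n')$.
  Let $\height P<n$, and let $M\in\md\Lambda_P$ be MCM with
  $\Supp M\subset\Supp C_P$.
  Then $M\in(S_n')_{C_P}$, so there is an exact sequence
  $0\to M\to C^0\to N\to 0$ with $C^0\in\add C_P$ and $N\in\Syz(n-1,C_P)$.
  By Lemma~\ref{depth.lem},
  $\depth N\geq\min(n-1,\depth C_P)\geq\height P$.
\end{proof}

\para
For $C=\Lambda=R$, the equalities at $n+1$ go back to Auslander and Bridger
\cite{AB}.
The idea of deducing them from closedness under extensions is found in
\cite{AR}.
The ranges in {\bf 2} cannot be extended, even for $n$-canonical modules.
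Indeed, let $C=\Lambda=R$ be an $n$-dimensional Cohen--Macaulay local ring
with an isolated singularity which is not Gorenstein.
Then $C$ is $n$-canonical, while $(\EG_{n+1})$ fails and
$\TF(n+2,R)\neq\Syz(n+2,R)$.
This is because each of $(\EG_{n+1})$ and $\TF(n+2,R)=\Syz(n+2,R)$ forces $R$
to be Gorenstein in codimension $n$ \cite[(1.3)]{MTT}.

\section{Converse theorem}\label{converse.sec}

\para
The difficulty in proving a converse is that $K_{\widehat{\Lambda_P}}$ is not
known in advance to come from a $\Lambda$-module satisfying Serre's condition.
We test $(\EG_n)$ instead on modules whose local cohomology at $P$ contains a
prescribed module of finite length.
We first construct complexes with this property.
They are turned into modules by the following truncation, which is familiar
from the theory of Cohen--Macaulay approximations \cite{ABu}.

\begin{lemma}\label{truncation.lem}
  Let $X\in D^b(\md\Lambda)$, and assume that $\depth X_P\geq 0$ for all $P$.
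  Then there is a triangle $F\to X\to M\to F[1]$, where $M\in\md\Lambda$ and
  $F$ is a bounded complex of finite projective modules placed in positive
  degrees.
  For each $P$, we have $\depth M_P\geq\min(\depth X_P,\depth\Lambda_P)$, and
  $H^i_P(X)\to H^i_P(M)$ is injective for $i\leq\depth\Lambda_P$.
\end{lemma}

\begin{proof}
  By assumption, $H^i(X)=0$ for $i<0$.
  Represent $X$ by a bounded above complex of finite projective modules, and
  let $F$ be the subcomplex formed by the terms of positive degree.
  Then $X/F$ is a resolution of $M:=\Coker(X^{-1}\to X^0)$.
  As $H^i_P(F)=0$ for $i\leq\depth\Lambda_P$, the assertions follow from the
  long exact sequence.
\end{proof}

The descending induction in the next proof is inspired by the theory of
dominant resolving subcategories over commutative rings; see \cite{DaoT} and
\cite[Section~3]{DeyT}.

\begin{lemma}\label{complex.lem}
  Let $C\in\md\Lambda$ and $P\in\Spec R$, and assume that
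  $t:=\depth C_P<n$.
  For any right $\Lambda_P$-module $L$ of finite length, there exists some
  $X\in D^b(\md\Lambda)$ such that $L[-t]$ is a direct summand of $X_P$, and
  \begin{equation}\label{X.eq}
  \depth X_Q\geq\min(n,\depth C_Q)\qquad\text{for all $Q\in\Spec R$}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\X$ be the class of $X\in D^b(\md\Lambda)$ satisfying (\ref{X.eq}).
  It is closed under extensions and under the shift $[-1]$, and it contains
  the complexes whose cohomology is concentrated in degrees at least $n$.
  Let $\E\subset D^b(\md\Lambda_P)$ be the class of direct summands of the
  complexes $X_P$ with $X\in\X$.

  The class $\E$ is closed under extensions.
  Indeed, let $A\to E\to A'\xrightarrow vA[1]$ be a triangle, where
  $A\oplus A_1\cong X_P$ and $A'\oplus A_1'\cong X'_P$ with $X,X'\in\X$.
  As $\Hom$ in $D^b(\md\Lambda)$ commutes with localization,
  $v\oplus 0:X'_P\to X_P[1]$ is the localization of some $u:X'\to X[1]$, up to
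  a unit of $R_P$.
  Complete $u$ to a triangle $X\to X''\to X'\xrightarrow uX[1]$.
  Then $X''\in\X$ and $X''_P\cong E\oplus A_1\oplus A_1'$.

  Let $B$ be the image of $\Lambda$ in the quotient of $\Lambda_P$ by its
  Jacobson radical.
  So $B_P$ is this quotient, and is a finite-dimensional semisimple algebra
  over the residue field $\kappa$ of $R_P$.
  The left action of $\Lambda$ on $B$ makes $Y:=\RHom_R(B,C)$ a complex of
  right $\Lambda$-modules.
  Put $Z:=\tau_{\leq n}Y$.
  By (\ref{RHom.eq}) and the triangle
  $(\tau_{>n}Y)[-1]\to Z\to Y\to\tau_{>n}Y$, we have $Z\in\X$.
  The cohomology modules of $Z_P$ have finite length and vanish in degrees
  less than $t$, and
  \[
  H:=H^t(Z_P)\cong\Hom_{R_P}(B_P,H^t_P(C))
  \cong\Hom_\kappa(B_P,\Soc H^t_P(C)).
  \]
  The socle is nonzero.
  So any simple right $\Lambda_P$-module is a direct summand of $H$.

  We show by descending induction on $j\geq t$ that $L[-j]\in\E$ for every $L$
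  of finite length.
  This is true for $j\geq n$, since $L$ is the localization of a finite
  $\Lambda$-module.
  Let $t\leq j<n$, and consider the triangle
  \[
  (\tau_{>t}Z_P)[t-j-1]\to H[-j]\to Z_P[t-j]\to(\tau_{>t}Z_P)[t-j].
  \]
  The first term is bounded, and its cohomology has finite length and lies in
  degrees at least $j+2$.
  So it belongs to $\E$ by the induction hypothesis.
  The third term belongs to $\E$, as $Z[t-j]\in\X$.
  Hence $H[-j]\in\E$.
  Thus $L[-j]\in\E$ for $L$ simple, and then for any $L$ of finite length.
\end{proof}

\begin{lemma}\label{splitting.lem}
  Let $(R,\fm)$ be local, $0\neq C\in\md\Lambda$, and $t=\depth C$.
  Assume that any right $\Lambda$-module of finite length can be embedded in a
  finite direct sum of copies of $H^t_\fm(C)$.
  Then $\Lambda$ and $C$ are Cohen--Macaulay $R$-modules of dimension $t$, and
  $K_{\hat\Lambda}\in\add\hat C$.
\end{lemma}

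\begin{proof}
  We may assume that $R$ is complete.
  Put $G=D^t(C)$.
  By Matlis duality, for each $j$ there is a surjection of left modules
  $G^a\to\Lambda/\fm^j\Lambda$, with $a$ depending on $j$.
  The modules $\Hom_\Lambda(G,\Lambda/\fm^j\Lambda)$ have finite length, so
  they form a Mittag-Leffler system.
  Its limit is $\Hom_\Lambda(G,\Lambda)$.
  Hence for large $j$, the modules $\Hom_\Lambda(G,\Lambda)$ and
  $\Hom_\Lambda(G,\Lambda/\fm^j\Lambda)$ have the same image in
  $\Hom_\Lambda(G,\Lambda/\fm\Lambda)$.
  For such $j$, the surjection
  $G^a\to\Lambda/\fm^j\Lambda\to\Lambda/\fm\Lambda$ lifts to a map
  $G^a\to\Lambda$.
  This map is surjective by Nakayama's lemma, and so
  ${}_\Lambda\Lambda\in\add G$.

  Now $t\leq\dim C\leq\dim\Lambda\leq\dim G\leq t$ by (\ref{duality.par}).
  So $C$ is Cohen--Macaulay of dimension $t$, and hence so are $G$ and
  $\Lambda$.
  Finally, $K_\Lambda=D^t(\Lambda)\in\add D^t(G)=\add C$.
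\end{proof}

\begin{theorem}\label{depth.thm}
  Let $n\geq 1$ and $C\in\md\Lambda$, and assume that
  $\Lambda\in(\tilde S_n)_C$.
  Then the following are equivalent.
  \begin{enumerate}
  \item[\bf 1] $\TF(n,C)=(\tilde S_n)_C$.
  \item[\bf 2] $\Syz(n,C)=(\tilde S_n)_C$.
  \item[\bf 3] Whenever $\depth C_P<n$, the $R_P$-modules $\Lambda_P$ and
    $C_P$ are Cohen--Macaulay of the same dimension, and
    $K_{\widehat{\Lambda_P}}\in\add\widehat{C_P}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  {\bf 1$\Rightarrow$2} follows from (\ref{TF=UP.eq}) and
  Lemma~\ref{depth.lem}.

  {\bf 2$\Rightarrow$3}.
  Let $t=\depth C_P<n$, and let $L$ be a right $\Lambda_P$-module of finite
  length.
  Take $X$ as in Lemma~\ref{complex.lem}, and then $M$ as in
  Lemma~\ref{truncation.lem}.
  Since $\Lambda\in(\tilde S_n)_C$, we have $M\in(\tilde S_n)_C$ and
  $t\leq\depth\Lambda_P$.
  By {\bf 2}, there is an exact sequence $0\to M\to C^0\to N\to 0$ with
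  $C^0\in\add C$ and $N\in\Syz(n-1,C)$.
  By Lemma~\ref{depth.lem}, $\depth N_P\geq t$.
  So we have injective maps of right $\Lambda_P$-modules
  \[
  L\hookrightarrow H^t_P(X)\hookrightarrow H^t_P(M)\hookrightarrow H^t_P(C^0),
  \]
  and Lemma~\ref{splitting.lem} applies.

  {\bf 3$\Rightarrow$1}.
  Neither condition changes if $R$ is replaced by $R/\ann_R\Lambda$.
  So we may assume that $\dim\Lambda_P=\height P$ for all $P$.
  Then {\bf 3} gives $C\in(S_n')$.
  Hence $\Lambda\in(\tilde S_n)_C=(S_n')_C$ and $\bL=\Lambda$.
  So $C$ is $n$-supercanonical, and we apply
  Proposition~\ref{implications.prop} and Theorem~\ref{main.thm}.
\end{proof}

\para
The assumption of Theorem~\ref{depth.thm} is automatic for $C=\Lambda$.
In this case $(\tilde S_n)_\Lambda$ is the modified Serre condition studied in
\cite{Otake}.
Thus, over an arbitrary Noetherian algebra, all the modules satisfying this
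condition are $n$th syzygies if and only if they are all $n$-torsionfree.
This happens if and only if $\Lambda_P$ is Cohen--Macaulay and
$K_{\widehat{\Lambda_P}}$ is a projective right module whenever
$\depth\Lambda_P<n$.

\para
To treat small $n$, we use the $(S_2)$-hull.
The construction is standard (cf.~\cite{Kollar}), but its finiteness needs a
proof in our generality.
Let $C\in(S_2')$, and let $T$ be as in (\ref{bar.par}).
For $M\in\md R$ with $\Ass M\subset\Ass C$, put
\[
\tilde M:=\{x\in T\otimes_RM\mid\height(M:_Rx)\geq 2\},
\]
where the unit ideal has infinite height.
Let $\tL$ be the module obtained from $M=\bL$.

\begin{lemma}\label{hull.lem}
  $\tL$ is a module-finite $R$-subalgebra of $T\otimes_R\Lambda$ satisfying
  $(S_2')$.
  For $m\geq 2$, the classes $\add C$, $\Syz(m,C)$ and $(S_m')_C$ are the same
  over $\Lambda$ and over $\tL$.
  For $P\in\Supp C$, we have
  $K_{\widehat{\tL_P}}\cong K_{\widehat{\bL_P}}$ as right
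  $\widehat{\Lambda_P}$-modules.
\end{lemma}

\begin{proof}
  Let $M$ be as above.
  A prime $P$ of positive height contains an element which is a unit in $T$,
  and so $H^1_P(M)\cong H^0_P((T\otimes_RM)/M)$.
  Hence $M\in(S_2')$ if and only if $(T\otimes_RM)/M$ has no associated prime
  of height at least two, that is, $\tilde M=M$.

  We show that $\tilde M$ is finite, by induction on the length of the
  $T$-module $T\otimes_RM$.
  If the length is one, then $M$ can be embedded in $R/P$ for some
  $P\in\Ass C$, and hence in $C$.
  So $\tilde M\subset\tilde C=C$.
  If the length is larger, take a nonzero proper $T$-submodule $V$ of
  $T\otimes_RM$, and put $M_1=M\cap V$ and $M_2=M/M_1$.
  Then $0\to\tilde M_1\to\tilde M\to\tilde M_2$ is exact, and the induction
  hypothesis applies to $M_1$ and $M_2$.

  A product of two ideals of height at least two has height at least two.
  It follows that $\tilde M$ is its own hull, so $\tilde M\in(S_2')$.
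  It also follows that $\tL$ is a subalgebra, and that
  $\tilde M\tL\subset\tilde M$ for $M\in(S_1')_C$.
  So any $M\in(S_2')_C$ is a $\tL$-module.
  A $\Lambda$-linear map between $\tL$-modules in $(S_1')_C$ is $\tL$-linear,
  since it extends to a $T\otimes_R\Lambda$-linear map.
  This proves the second assertion.

  Let $P\in\Supp C$ and $h=\dim\bL_P=\dim\tL_P=\dim C_P$.
  Any $Q\in\Supp(\tL/\bL)$ has height at least two, and so
  $\dim C_Q\geq\depth C_Q\geq 2$.
  Hence $(\tL/\bL)_P$ is zero or has dimension at most $h-2$.
  Thus $H^h_P(\bL)\cong H^h_P(\tL)$, which gives the last assertion.
\end{proof}

\begin{theorem}\label{converse.thm}
  Let $n\geq 1$ and $C\in\md\Lambda$.
  \begin{enumerate}
  \item[\bf 1] If $\Syz(n,C)=(S_n')_C$, then $C$ is $n$-supercanonical,
    provided that one of the following holds.
    \begin{enumerate}
    \item[\bf a] $n\leq 2$.
    \item[\bf b] $\bL\in(S_n')$.
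    \item[\bf c] Some $n$-supercanonical module has the same support as $C$.
    \end{enumerate}
  \item[\bf 2] If $C$ is an $n$-cogenerator, then $C$ is $n$-supercanonical,
    provided that $n\leq 3$, or that $\bL_P$ is maximal Cohen--Macaulay
    whenever $\height P<n$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  {\bf 1}.
  As $C\in\Syz(n,C)$, we have $C\in(S_n')$.
  So $\bL$ is defined, and $(S_n')_C=(\tilde S_n)_C$.
  In case {\bf b}, we apply Theorem~\ref{depth.thm} to $\bL$, using
  (\ref{bar.par}).
  Applying that theorem to $\tL$ and using Lemma~\ref{hull.lem}, we also
  obtain the following.
  \begin{enumerate}
  \item[$(*)$] If $m\geq 2$, $\Syz(m,C)=(S_m')_C$ and $\tL\in(S_m')$, then $C$
    is $m$-supercanonical.
  \end{enumerate}
  Case {\bf a} follows, from {\bf b} if $n=1$ and from $(*)$ if $n=2$.

  In case {\bf c} we use a splitting argument, as in \cite[(4.1)]{AI}.
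  Let $C'$ be $n$-supercanonical with $\Supp C'=\Supp C$.
  Then $C$ and $C'$ define the same $\bL$, and $C'\in(S_n')_C=\Syz(n,C)$.
  Let $P\in\Supp C$ with $\height P<n$, and put $K=K_{\widehat{\bL_P}}$.
  By Lemma~\ref{depth.lem}, the module $M=C'_P$ satisfies {\bf 1} of
  Lemma~\ref{step.lem}.
  So any map $\widehat{C'_P}\to K$ factors through an object of
  $\add\widehat{C_P}$.
  Since $K\in\add\widehat{C'_P}$, so does the identity of $K$.
  Thus $K\in\add\widehat{C_P}$.

  {\bf 2}.
  Localizing, we may assume that $R$ is local of dimension less than $n$.
  Then $C$ is MCM, and is an $m$-cogenerator for every $m$.
  By Theorem~\ref{main.thm}, $\Syz(m,C)=(S_m')_C$ for every $m\geq 1$.
  If $\bL$ is MCM, then {\bf 1b} applies.
  If $n\leq 3$, then $\dim R\leq 2$, so $\tL$ is MCM, and $(*)$ applies with
  $m=3$.
\end{proof}

The next proposition shows that, over the usual base rings, Serre's condition
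on $\Lambda$ is enough to find a module $C$ to which Theorem~\ref{main.thm}
applies.
No assumption is made on the depth of a canonical module.

\begin{proposition}\label{existence.prop}
  Let $R$ be a domain or an equidimensional local ring, and assume that $R$
  has a dualizing complex.
  If $n\geq 1$ and $\Lambda\in(S_n')$, then there is an $n$-supercanonical
  module $C$ with $\Supp C=\Supp\Lambda$.
  For this $C$, a module $M\in\md\Lambda$ satisfies $(S_n')$ if and only if
  $M\in\TF(n,C)$.
\end{proposition}

\begin{proof}
  We can shift the dualizing complex $\mathbb I$ so that its codimension
  function is the height, that is, $\depth\mathbb I_P=\height P$ for all $P$.
  Put $X=\RHom_R({}_\Lambda\Lambda,\mathbb I)\in D^b(\md\Lambda)$.
  By (\ref{RHom.eq}) and Lemma~\ref{truncation.lem}, there is a triangle
  $F\to X\to C\to F[1]$ as in that lemma, with $C\in(S_n')$.

  Let $P\in\Supp\Lambda$ with $\height P<n$.
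  As $\Lambda_P$ is MCM, $X_P$ is isomorphic to a module $K$ placed in degree
  zero, and $\hat K\cong K_{\widehat{\Lambda_P}}$ by local duality.
  Hence $H^i(F_P)=0$ for $i\neq 1$, and there is an exact sequence
  $0\to K\to C_P\to H^1(F_P)\to 0$.
  The bounded exact sequence $0\to H^1(F_P)\to F_P^1\to F_P^2\to\cdots$ shows
  that $H^1(F_P)$ is projective.
  So $K$ is a direct summand of $C_P$.
  In particular $\Min\Lambda\subset\Supp C$.
  Thus $\Supp C=\Supp\Lambda$, $\bL=\Lambda$, and $C$ is $n$-supercanonical.
  The last assertion follows from Proposition~\ref{implications.prop} and
  Theorem~\ref{main.thm}.
\end{proof}

\section{Invariant rings and endomorphism algebras}\label{examples.sec}

\para\label{modular.par}
Let $k$ be a field of characteristic $p>0$, $V$ a finite-dimensional
$k$-vector space, and $G\subset GL(V)$ a nontrivial finite $p$-group.
Assume that
\[
c:=\min\{\codim V^\sigma\mid 1\neq\sigma\in G\}\geq 3.
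\]
Put $S=k[V]$ and $\Lambda=R=S^G$.
For example, $c=3$ for the action of $\mathbb Z/p\mathbb Z$ on
$k[x_1,x_2,x_3,y_1,y_2,y_3]$ given by $x_i\mapsto x_i$ and
$y_i\mapsto y_i+x_i$.
It is well known that $R$ is factorial, since $G$ has no nontrivial
homomorphism to $k^\times$.
It is also known that $R$ is not Cohen--Macaulay \cite{Kemper}, and has no
nonzero Cohen--Macaulay ideal \cite{KS}.
Part {\bf 2} below is a variant of these facts, and the point is
part~{\bf 1}.

\begin{theorem}\label{modular.thm}
  Let the notation be as in {\rm(\ref{modular.par})}.
  \begin{enumerate}
  \item[\bf 1] The $R$-module $S$ is an $n$-cogenerator, and hence satisfies
    $(\EG_n)$, for every $n\geq 1$.
  \item[\bf 2] $R$ has no nonzero $n$-canonical module for $n\geq 3$, and no
    nonzero $n$-supercanonical module for $n>c$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The extension $R\subset S$ is finite and preserves heights.
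  So $S_P$ is an MCM $R_P$-module for each $P\in\Spec R$.
  Let $Z\subset\Spec R$ be the image of the union of the linear subschemes
  $V^\sigma$ with $\sigma\neq 1$.
  It has codimension $c$, and $\Spec S\to\Spec R$ is a $G$-torsor outside $Z$.
  Put $\tr=\sum_{g\in G}g:S\to R$.
  The map $S\to\Hom_R(S,R)$ given by $s\mapsto\tr(s\,\cdot\,?)$ is a map of
  reflexive modules which is bijective outside $Z$.
  So it is an isomorphism.

  Fix $P\in\Spec R$.
  We claim that for any $N\in\md R_P$ satisfying $(S_3')$,
  \begin{equation}\label{ev.eq}
  \Hom_{R_P}(S_P,N)\to N,\qquad\varphi\mapsto\varphi(1)
  \end{equation}
  is surjective.
  Let $U=\Spec R_P\setminus Z$.
  Since $N$ has depth at least three at each point of $Z\cap\Spec R_P$, we
  have $H^0(U,N)=N$ and $H^1(U,N)=0$.
  By Galois descent, $W\mapsto(S_P\otimes_kW)^G|_U$ is an exact functor on
  finite $kG$-modules.
  It takes the trivial module to $\OO_U$.
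  It takes the inclusion $k\cdot\sum_gg\subset kG$ to the inclusion
  $\OO_U\subset S_P|_U$, through the isomorphism
  $s\mapsto\sum_ggs\otimes g$.
  As $G$ is a $p$-group, any composition factor of $kG$ is trivial.
  So $(S_P/R_P)|_U$ is an iterated extension of copies of $\OO_U$, and
  \[
  \Ext^1_{\OO_U}((S_P/R_P)|_U,N|_U)=0.
  \]
  Hence any map $\OO_U\to N|_U$ extends to $S_P|_U$.
  Taking sections over $U$, we get the claim.

  {\bf 1}.
  The canonical module of $R_P$ is reflexive of rank one, and so is isomorphic
  to $R_P$.
  By (\ref{duality.par}), applied after completion,
  $(?)^*=\Hom_{R_P}(?,R_P)$ is an exact duality on MCM $R_P$-modules.
  Let $M$ be such a module.
  By the claim, there is an exact sequence $0\to E\to S_P^a\to M^*\to 0$, and
  $E$ is MCM by the depth lemma.
  As $S_P^*\cong S_P$, its dual is an exact sequence
  $0\to M\to S_P^a\to E^*\to 0$ with $E^*$ MCM.

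  {\bf 2}.
  Take $\sigma\neq 1$ with $\codim V^\sigma=c$.
  Let $Q\subset S$ be the ideal of $V^\sigma$, and put $P=Q\cap R$.
  The order of $\sigma$ is divisible by $p$, and $\sigma s\equiv s$ modulo $Q$
  for $s\in S$.
  Summing over the cosets $\langle\sigma\rangle g$, we get $\tr(S)\subset P$.
  So (\ref{ev.eq}) is not surjective for $N=R_P$, and $R_P$ does not satisfy
  $(S_3')$.

  A nonzero $n$-canonical module with $n\geq 3$ would be reflexive of rank
  one, hence isomorphic to $R$, and would satisfy $(S_3')$.
  This is impossible.
  If $C\neq 0$ is $n$-supercanonical with $n>c=\height P$, then $\bL=R$, and
  $\widehat{R_P}\in\add\widehat{C_P}$ is MCM.
  This is also impossible.
\end{proof}

Taking $c=3$, we see that the bound $n\leq 3$ in Theorem~\ref{converse.thm},
{\bf 2} is optimal.
For $n=4$, no such example exists over a normal domain containing
$\mathbb Q$.

\begin{proposition}\label{char0.prop}
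  Let $\Lambda=R$ be a normal domain containing $\mathbb Q$.
  Then any $4$-cogenerator $C$ is $4$-supercanonical.
\end{proposition}

\begin{proof}
  We may assume that $C\neq 0$.
  By Theorem~\ref{converse.thm}, {\bf 2}, it suffices to show that $R$ is
  Cohen--Macaulay when $(R,\fm)$ is local of dimension three.
  Let $U$ be the punctured spectrum, and suppose that
  $0\neq\eta\in H^2_\fm(R)=H^1(U,\OO_U)$.
  Let $J$ be the set of $\varphi\in\Gamma=\End_RC$ such that the map
  $H^1(U,\OO_U)\to H^1(U,\Gamma)$ induced by $1\mapsto\varphi$ kills $\eta$.
  It is a two-sided ideal.

  As $R$ is normal, there is an $R$-linear trace map $\tr:\Gamma\to R$.
  For $\varphi\in J$ we have $\tr(\varphi)\eta=0$, so $\tr(\varphi)\in\fm$.
  Applying this to the powers of $\varphi$ and using Newton's identities, we
  see that the non-leading coefficients of the characteristic polynomial of
  $\varphi$ lie in $\fm$.
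  So the image of $J$ in the finite-dimensional algebra $\Gamma/\fm\Gamma$ is
  nil, and hence is nilpotent.
  Therefore $J$ kills a nonzero element of $\Soc H^3_\fm(C)$.

  Let $0\to\OO_U\to\E\to\OO_U\to 0$ be the extension with class $\eta$.
  Tensor it with $C$, and take sections.
  As $\depth C=3$, we get an exact sequence
  $0\to C\xrightarrow\iota M\to C\to 0$ with $M|_U=\E\otimes C$.
  The module $M$ is MCM.
  By assumption and Lemma~\ref{top.lem}, there is a map $g:M\to C^a$ such that
  $H^3_\fm(g\iota)$ is injective.
  Let $\varphi\in\Gamma$ be a component of $g\iota$.
  The corresponding component of $g$ gives a map $\E\to\Gamma|_U$ which
  extends $1\mapsto\varphi$.
  So $\varphi\in J$.
  This contradicts the injectivity of $H^3_\fm(g\iota)$.
\end{proof}

\para\label{End.par}
Finally, we show that the localizations in Theorem~\ref{main.thm} cannot be
omitted.
Let $n\geq 3$, let $k$ be any field, and put
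\[
R=k[[x,y,z,w_1,\ldots,w_{n-2}]]/(xy-z^2).
\]
This is a normal Gorenstein domain of dimension $n$.
The ideal $I=(x,z)$ is MCM, and is not free at the height two prime
$P=(x,y,z)$.
Let $\Omega^i$ be the $i$th syzygy of $k$.
The MCM module $\Omega^n$ is locally free on the punctured spectrum, say of
rank $s$.
Put
\[
N_1=R\oplus I\oplus\Omega^n,\qquad N_2=R\oplus I\oplus R^s,
\]
and let $\Lambda_i=\End_RN_i$ and $C_i=\Hom_R(N_i,R)\in\md\Lambda_i$.
Both $C_1$ and $C_2$ are MCM with full support.
The pairs $(\Lambda_1,C_1)$ and $(\Lambda_2,C_2)$ become isomorphic after
localization at any prime of height less than $n$.

\begin{theorem}\label{nonlocal.thm}
  In {\rm(\ref{End.par})}, $C_1$ satisfies $(\EG_n)$, but is not an
  $n$-cogenerator.
  On the other hand, $\Syz(n,C_2)\neq(S_n')_{C_2}$.
\end{theorem}

\begin{proof}
  Let $M\in\md\Lambda_1$ be MCM.
  Let $e\in\Lambda_1$ be the projection onto the summand $R$, and put $X=Me$.
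  Then $X$ is an MCM $R$-module, and $\Lambda_1e\cong N_1$.
  The natural $\Lambda_1$-linear map $M\to\Hom_R(N_1,X)$ is bijective at the
  primes of height at most one, where $\Lambda_1$ is a matrix algebra.
  As both sides are reflexive over $R$, it is bijective.
  In particular, $\Hom_R(\Omega^n,X)$ is MCM.
  Consider the exact sequence
  \[
  0\to\Hom_R(\Omega^n,X)\to X^b\xrightarrow\alpha\Hom_R(\Omega^{n+1},X)
  \to\Ext_R^{n+1}(k,X)\to 0.
  \]
  The image of $\alpha$ has depth at least $n-1\geq 2$, and its target has
  positive depth.
  So the finite length module $\Ext^{n+1}_R(k,X)$ has positive depth, and is
  zero.
  For a parameter ideal $\mathfrak q$, this gives
  $\Ext^1_{R/\mathfrak q}(k,X/\mathfrak qX)=0$.
  So $X/\mathfrak qX$ is injective, hence free, over the Gorenstein ring
  $R/\mathfrak q$.
  Thus $X$ is free, and $M\in\add C_1$.
  Therefore all four classes in $(\EG_n)$ are equal to $\add C_1$.

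  Fix $i\in\{1,2\}$, and let $A$, $N$ and $E=\End_AN$ be the completions of
  $R$, $N_i$ and $\Lambda_i$ at $P$.
  Note that $\bL_i=\Lambda_i$.
  If $C_i$ were $3$-supercanonical, then $K_E=\Hom_A(E,A)$ would lie in
  $\add\Hom_A(N,A)$.
  Dualizing, we would get $\Hom_A(N,N)\in\add\Hom_A(A,N)$ as left $E$-modules.
  As $\Hom_A(?,N)$ is fully faithful on $\add N$, the module $N$ would be
  free, which is false.
  So $C_i$ is not $3$-supercanonical.
  By Theorem~\ref{converse.thm}, {\bf 2}, it is not a $3$-cogenerator, and
  hence is not an $n$-cogenerator.

  As an $R$-module, $\Lambda_2$ is a direct sum of copies of $R$, $I$ and
  $\Hom_R(I,R)$, and so is MCM.
  The last assertion follows from Theorem~\ref{converse.thm}, {\bf 1b}.
\end{proof}

\para\label{open.par}
So the bound $n\leq 2$ in Theorem~\ref{converse.thm}, {\bf 1} is optimal.
Moreover, for $n\geq 3$, no condition on the localizations of $(\Lambda,C)$ in
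codimension less than $n$ characterizes $(\EG_n)$ among the modules $C$
satisfying $(S_n')$.

The algebras in Theorem~\ref{nonlocal.thm} are not commutative.
For $\Lambda=R$, we have shown that $(\EG_n)$ forces $C$ to be
$n$-supercanonical if $n\leq 2$, and does not if $n\geq 4$.
We do not know the answer for $\Lambda=R$ and $n=3$, outside the cases of
Theorem~\ref{converse.thm}.
Nor do we know whether Proposition~\ref{char0.prop} extends to $n\geq 5$.

\end{document}
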